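\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}
\parskip \smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\A{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cF{\mathcal{F}}
\def\cT{\mathcal{T}}

\begin{document}
\title[The starting point of a geodesic: a short proof]{A short proof that the starting point of a directed geodesic is special}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B23}

\begin{abstract}
Let $\Pi$ be the geodesic of the directed landscape joining $(0,0)$ to $(0,1)$, and for $0\le t<1/2$ let $\eta_t=\Pi(t+\cdot)-\Pi(t)$ on $[0,1/2]$. Tassopoulos and Sarkar proved that the processes $\eta_t$ with $t>0$ have mutually absolutely continuous laws, all singular to the law of $\eta_0$. This settled a conjecture of Dauvergne, Ortmann and Vir\'ag. We give a short proof, which needs no large deviation principle for the landscape, no local limit of the geodesic and no ergodic theorem.
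\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The universality class of Kardar, Parisi and Zhang \cite{KPZ} is a family of planar growth models and random metrics that are expected to share their large-scale fluctuations. For growth from a point, the limiting profile is the parabolic Airy$_2$ process of Pr\"ahofer and Spohn \cite{PS}, which Corwin and Hammond \cite{CH} showed to be locally Brownian. The full space-time limit is the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV}. It assigns a passage value $\cL(x,s;y,t)$, continuous in all four variables, to space-time points $(x,s)$ and $(y,t)$ with $s<t$. These values compose according to
\begin{equation}\label{eq: comp}
\cL(x,r;y,t)=\max_{z\in\R}\big(\cL(x,r;z,s)+\cL(z,s;y,t)\big)\,,\qquad r<s<t\,.
\end{equation}
The \emph{length} of a continuous path $\gamma:[s,t]\to\R$ is the infimum of $\sum_i\cL(\gamma(t_{i-1}),t_{i-1};\gamma(t_i),t_i)$ over the partitions $(t_i)$ of $[s,t]$. It is at most $\cL(\gamma(s),s;\gamma(t),t)$, and $\gamma$ is a \emph{geodesic} when equality holds.

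Write $\Pi$ for the almost surely unique geodesic joining $(0,0)$ to $(0,1)$, and put
\[
\eta_t(s)=\Pi(t+s)-\Pi(t)\,,\qquad 0\le t<1/2\,,\quad 0\le s\le 1/2\,.
\]
Conjecture 14.5 of \cite{DOV} predicts that $t=0$ is the only time that can be told apart from the others by the null sets of $\eta_t$. Tassopoulos and Sarkar \cite{TS} proved it in the following strong form.

\begin{theorem}[\cite{TS}]\label{thm: main}
Suppose $0\le t<u<1/2$. If $t>0$, then $\eta_t$ and $\eta_u$ have mutually absolutely continuous laws. If $t=0$, then their laws are mutually singular.
\end{theorem}

The purpose of this paper is to give a simpler proof. Most of the work in \cite{TS} concerns singularity. There, the rescaled increment of $\eta_t$ over $[s,2s]$ is shown to have a limit law as $s\to0$ for $t=0$, while the limit for $t>0$ comes from \cite{DSV}. The two laws are read off from a single path by ergodic and mixing arguments, using the infinite geodesics of \cite{RV}. They are then separated by their tails, using the large deviation principle of \cite{DDV} and a variational problem for metrics.

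We keep the idea of comparing tails, and make two changes. The first is to use the increment over $[0,s]$. At $t=0$ its left end is fixed, so a rescaled displacement $r$ can be forced by tilting a \emph{single} Brownian profile and leaving the landscape on $[0,s]$ typical. By the Cameron--Martin formula this costs about $e^{-r^3/3}$. At an interior time both ends are free and there are \emph{two} profiles to overcome, and a union bound shows that the cost is higher. The second change is to use the ordering of geodesics to show that the lower bound at $t=0$ persists inside any event of positive probability. Two inequalities then give singularity, and no limit law has to be constructed.

Several ingredients are borrowed. The proof of absolute continuity is a shortened version of the tilting argument in \cite[Section 3]{TS}. The union bound follows \cite[Lemma 4.9]{TS}, except that we apply it before taking any limit; it rests on the splitting of the two profiles into their sum and difference, as in \cite{DSV}. Tilting a stationary boundary is a known way to bound exit point probabilities from below in last passage percolation; see \cite{SS,EJS} and the references there.

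\subsection{Notation}
Brownian motions are two-sided and vanish at $0$. One of \emph{rate} $v$ has variance $v|x|$ at $x$. We write $x_+=\max(x,0)$ and $\|\Pi\|=\max_{[0,1]}|\Pi|$. The positive constants $c,C$ may change between occurrences and depend only on their subscripts.

\subsection{Organization of the paper}
Section \ref{sec: prelim} lists the known facts that we use; no result of \cite{TS} is among them. Sections \ref{sec: cont} and \ref{sec: sing} prove the two halves of Theorem \ref{thm: main}. Two elementary moment bounds are proved in the Appendix.

\section{Preliminaries}\label{sec: prelim}

We begin with the basic properties of the landscape.

\begin{lemma}[Definition 10.1, Lemmas 10.2 and 13.2, Theorem 12.1 in \cite{DOV}]\label{lemma: basic}
The restrictions of $\cL$ to time intervals with disjoint interiors are independent. The law of $\cL$ is unchanged by translations of space and time, and by replacing $\cL(x,s;y,t)$ with any of
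\begin{gather*}
\cL(-y,-t;-x,-s)\quad\text{(flip)}\,,\qquad q^{-1}\cL(q^2x,q^3s;q^2y,q^3t)\quad\text{(scaling)}\,,\\
\cL(x+\theta s,s;y+\theta t,t)+2\theta(y-x)+\theta^2(t-s)\quad\text{(shear)}\,,
\end{gather*}
where $q>0$ and $\theta\in\R$. Almost surely, every pair $(x,s),(y,t)$ with $s<t$ is joined by a geodesic. For a fixed pair the geodesic is almost surely unique.
\end{lemma}

Length is additive under concatenation. So if we choose intermediate points between $(0,0)$ and $(0,1)$ that maximise the sum of the successive passage values, and join them by any geodesics, then by \eqref{eq: comp} and uniqueness we obtain $\Pi$.

The Airy sheet is $\cS(x,y)=\cL(x,0;y,1)$. By translation and shear invariance,
\[
\widehat\cS(x,y):=\cS(x,y)+(x-y)^2
\]
is stationary under all translations of $\R^2$. The parabolic Airy$_2$ process is $\A=\cS(0,\cdot)$, and it has the same law as $\A(-\,\cdot)$. For $\tau>0$, both $\cL(0,t;\cdot,t+\tau)$ and $\cL(\cdot,t;0,t+\tau)$ are therefore distributed as
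\[
\A^\tau(x):=\tau^{1/3}\A(\tau^{-2/3}x)\,.
\]
The variable $\A(0)$ has the GUE Tracy--Widom law \cite{TW}. For $m\ge0$ it satisfies (see \cite[Section 2.1]{Dau})
\begin{equation}\label{eq: TW}
\PP(\A(0)>m)\le Ce^{-\frac43m^{3/2}}\,,\qquad \PP(\A(0)<-m)\le Ce^{-cm^3}\,.
\end{equation}

We need two facts about the Brownian nature of $\A$.

\begin{theorem}\label{thm: airy}
Let $K>0$.
\begin{enumerate}
\item \emph{(Brownian Gibbs property, \cite{CH}.)} Let $\A_2<\A$ be the second curve of the parabolic Airy line ensemble. Given $\A_2$ and the values of $\A$ outside $(-K,K)$, the path $\A|_{[-K,K]}$ is a rate two Brownian bridge between its given endpoints, conditioned to stay above $\A_2$.
\item \emph{(\cite[Theorem 1.1]{Dau}.)} On $[-K,K]$, the law of $\A-\A(0)$ has a bounded and almost everywhere positive density $\rho_K$ with respect to rate two Brownian motion.
\end{enumerate}
\end{theorem}

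In \cite{Dau} the density is estimated on intervals $[0,T]$, where at a path $f$ it is at most $C_T\exp(-c|f(T)|^{3/2})$. Translating the interval adds a linear drift to $\A$, and this bound absorbs the resulting Cameron--Martin factor.

\begin{corollary}\label{cor: density}
Let $\tau,N>0$. On $[-N,N]$, the law of $\A^\tau-\A^\tau(0)$ has a positive density with respect to rate two Brownian motion. The density is at most $C_K$ whenever $N\tau^{-2/3}\le K$. For fixed $N$, it tends to $1$ in $L^1$ as $\tau\to\infty$.
\end{corollary}

\begin{proof}
Up to Brownian scaling, the density is $\rho_\delta$ with $\delta=N\tau^{-2/3}$. For $\delta\le K$, the function $\rho_\delta$ is the conditional expectation of $\rho_K$ given the Brownian path on $[-\delta,\delta]$. This gives the upper bound. Backward martingale convergence and Blumenthal's zero-one law give the limit.
\end{proof}

\begin{corollary}\label{cor: lift}
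If $\varphi\ge0$ is Lipschitz and compactly supported, then the law of $\A^\tau+\varphi$ is absolutely continuous with respect to that of $\A^\tau$.
\end{corollary}

\begin{proof}
By scaling we may take $\tau=1$. Condition as in Theorem \ref{thm: airy}(1), with $[-K,K]$ containing the support of $\varphi$, and let $\beta$ be the unconditioned bridge. If $\PP(\beta\in E,\ \beta>\A_2)=0$, then $\PP(\beta+\varphi\in E,\ \beta+\varphi>\A_2)=0$ by the Cameron--Martin theorem. As $\varphi\ge0$, it follows that $\PP(\beta+\varphi\in E,\ \beta>\A_2)=0$.
\end{proof}

\section{Proof of absolute continuity}\label{sec: cont}

We first compare two interior times.

\begin{theorem}\label{thm: cont}
Let $t,u\in(0,1/2)$, and let $E$ be a Borel set of continuous paths on $[0,1/2]$. If $\PP(\eta_u\in E)>0$, then $\PP(\eta_t\in E)>0$.
\end{theorem}

\begin{proof}
Let $\omega_t=(f_t,L_t,g_t)$, where
\[
f_t(x)=\cL(0,0;x,t)\,,\qquad L_t(x,s;y,s')=\cL(x,t+s;y,t+s')\,,\qquad g_t(y)=\cL(y,t+\tfrac12;0,1)
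\]
and $0\le s<s'\le1/2$. The three components are independent, and the law of $L_t$ does not depend on $t$. To any triple $(f,L,g)$ of continuous functions on these domains, attach
\[
H(x,y)=f(x)+L(x,0;y,\tfrac12)+g(y)\,.
\]
Call $(x,y)$ \emph{good} if some $L$-geodesic $\gamma$ from $(x,0)$ to $(y,1/2)$ has $\gamma-x\in E$. Let $\cT$ be the set of triples for which a good point maximises $H$ over $\R^2$. For $b\in\N$, let $\cT_b$ be the set of triples for which a good point of $[-b,b]^2$ maximises $H$ over the larger box $Q=[-b-1,b+1]^2$. These sets are projections of Borel sets, hence universally measurable. By the observation after Lemma \ref{lemma: basic}, the events $\{\omega_t\in\cT\}$ and $\{\eta_t\in E\}$ agree almost surely.

Since $\cT\subset\bigcup_b\cT_b$, the hypothesis gives a $b$ with $\PP(\omega_u\in\cT_b)>0$. Membership of $\cT_b$ depends only on $L$ and on the increments of $f$ and $g$ on $[-b-1,b+1]$. Hence $\PP(\omega_t\in\cT_b)>0$ by Corollary \ref{cor: density}.

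Now put $\varphi(x)=\min\{1,(b+1-|x|)_+\}$ and $\omega_t^n=(f_t+n\varphi,L_t,g_t+n\varphi)$. Passing from $\omega_t$ to $\omega_t^n$ raises $H$ by exactly $2n$ on $[-b,b]^2$, by at most $2n$ on $Q$, and by at most $n$ outside $Q$. The function $H$ attached to $\omega_t$ is bounded above by $\cL(0,0;0,1)$. So on $\{\omega_t\in\cT_b\}$ we have $\omega_t^n\in\cT$ for all large $n$, and thus $\PP(\omega_t^n\in\cT)>0$ for some $n\in\N$. Corollary \ref{cor: lift} gives $\PP(\omega_t\in\cT)>0$.
\end{proof}

\section{Proof of singularity}\label{sec: sing}

We now compare the starting time with an interior time.

\begin{theorem}\label{thm: sing}
For every $u\in(0,1/2)$, the laws of $\eta_0$ and $\eta_u$ are mutually singular.
\end{theorem}

\begin{remark}
Since $t$ and $u$ may be exchanged in Theorem \ref{thm: cont}, this will complete the proof of Theorem \ref{thm: main}.
\end{remark}

We work with the rescaled displacements and their tail at the starting point,
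\[
D_t(s)=s^{-2/3}\eta_t(s)\,,\qquad p(r)=\liminf_{s\downarrow0}\PP(D_0(s)>r)\,.
\]
The first step is a one-sided form of mixing, in the sense of R\'enyi \cite{Ren}.

\begin{lemma}\label{lemma: mixing}
For every $r\in\R$ and every event $G$ determined by $\cL$ on the time interval $[0,1]$,
\[
\liminf_{s\downarrow0}\PP\big(G\cap\{D_0(s)>r\}\big)\ge\PP(G)\,p(r+1)\,.
\]
\end{lemma}

\begin{proof}
Let $\cF_\delta$ be the $\sigma$-algebra generated by $\cL$ on the time interval $[\delta,1]$. By continuity of $\cL$, the $\cF_\delta$ with $\delta>0$ together generate $\cF_0$. So there are events $G_\delta\in\cF_\delta$ with $\PP(G\triangle G_\delta)\to0$ as $\delta\downarrow0$.

Let $\Pi^\delta$ be the geodesic from $(0,0)$ to $(-1,\delta)$. It is independent of $\cF_\delta$. On the event $\{\Pi(\delta)\ge-1\}$ we have $\Pi\ge\Pi^\delta$ on $[0,\delta]$. Otherwise the two paths would separate and meet again, and inserting that piece of $\Pi^\delta$ into $\Pi$ would contradict uniqueness. Therefore, for small $s$,
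\[
\PP\big(G\cap\{D_0(s)>r\}\big)\ge\PP(G_\delta)\,\PP\big(s^{-2/3}\Pi^\delta(s)>r\big)-\PP(G\triangle G_\delta)-\PP(\Pi(\delta)<-1)\,.
\]
By shear and scaling, $s^{-2/3}\Pi^\delta(s)$ has the law of $D_0(s/\delta)-s^{1/3}/\delta$. The probability that it exceeds $r$ thus has lower limit at least $p(r+1)$ as $s\downarrow0$. Finally let $\delta\downarrow0$, and use that $\Pi(\delta)\to0$.
\end{proof}

The second step says that large displacements are much rarer at an interior time than at the start.

\begin{theorem}\label{thm: tails}
Fix $u\in(0,1/2)$ and $b\in\N$. For all sufficiently large integers $r$,
\begin{align}
\sup_{0<s\le1/4}\PP\big(D_u(s)>r,\ \|\Pi\|\le b\big)&\le e^{-0.35\,r^3}\,,\label{eq: upper}\\
p(r)&\ge e^{-0.34\,r^3}\,.\label{eq: lower}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: sing}]
Let $\mu$ be the law of $\eta_0$, and let $\nu_b=\PP(\eta_u\in\cdot\,,\ \|\Pi\|\le b)$. The measures $\nu_b$ increase to the law of $\eta_u$, so it is enough to show that $\mu$ is singular to each $\nu_b$. Suppose this fails for some $b$. By the Lebesgue decomposition, there are a Borel set $E$ and $K<\infty$ with $\mu(E)>0$ and $\mu(E\cap\cdot)\le K\nu_b$. For all large integers $r$, Lemma \ref{lemma: mixing} and Theorem \ref{thm: tails} now give
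\[
\mu(E)\,e^{-0.34\,(r+1)^3}\le\liminf_{s\downarrow0}\PP\big(\eta_0\in E,\ D_0(s)>r\big)\le Ke^{-0.35\,r^3}\,.
\]
Letting $r\to\infty$ yields a contradiction.
\end{proof}

It remains to prove the two tail bounds. We start at the interior time.

\begin{proof}[Proof of \eqref{eq: upper}]
Fix $s\in(0,1/4]$ and let $N=\lceil bs^{-2/3}\rceil$. Rescale the landscape so that $[u,u+s]$ becomes a time interval of length one. Then the pair $s^{-2/3}(\Pi(u),\Pi(u+s))$ maximises
\[
H(x,y)=f(x)+\cS(x,y)+g(y)\,,
\]
where $\cS$ is an Airy sheet, $f$ and $g$ are distributed as $\A^{u/s}$ and $\A^{(1-u-s)/s}$, and the three are independent. The event in \eqref{eq: upper} is contained in
\[
F=\big\{\text{some maximiser $(x,y)$ of $H$ over $[-N,N]^2$ has $y-x>r$}\big\}\,.
\]
This event involves $f$ and $g$ only through their increments on $[-N,N]$. We have $Ns^{2/3}\le b+1$ and $1-u-s\ge1/4$. So by Corollary \ref{cor: density}, at the price of a factor $C_{u,b}$ in the probability, we may assume that $f$ and $g$ are independent rate two Brownian motions. Then $f=U-V$ and $g=U+V$ for independent rate one Brownian motions $U$ and $V$, and
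\[
H(x,y)=U(x)+U(y)+V(y)-V(x)+\cS(x,y)\,.
\]

Let $z$ be the maximiser of $U$ on $[-N,N]$. It is independent of $\cS$, so $\cS(z,z)$ has the law of $\A(0)$. For integers $-N\le i<N$ and $d\ge1$, write $I_i=[i,i+1]$ and
\[
R_i=U(z)-\max_{I_i}U\ge0\,,\qquad M_{i,d}=\max_{x\in I_i,\ y\in I_i+d}\big(V(y)-V(x)+\cS(x,y)\big)\,.
\]
Suppose that $F$ occurs and that $\cS(z,z)\ge-r^{3/2}$. The maximiser $(x,y)$ lies in some box $I_i\times(I_i+d)$ with $d\ge r$. The inequality $H(x,y)\ge H(z,z)=2U(z)+\cS(z,z)$ then gives $M_{i,d}\ge R_i-d^{3/2}$. The variables $M_{i,d}$ and $R_i$ are independent, and the law of $M_{i,d}$ does not depend on $i$. Hence \eqref{eq: TW} and Markov's inequality give
\begin{equation}\label{eq: union}
\PP(F)\le Ce^{-cr^{9/2}}+\sum_{d\ge r}e^{d^{5/2}}\,\E e^{dM_{0,d}}\sum_{i=-N}^{N-1}\E e^{-dR_i}\,.
\end{equation}
By Lemma \ref{lemma: arcsine}, the inner sum is bounded by an absolute constant.

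With $Z$ the maximum of $\widehat\cS$ on $[0,1]\times[d,d+1]$, we have
\[
M_{0,d}\le\max_{x\in[0,1]}\big(V(1)-V(x)\big)+\big(V(d)-V(1)\big)+\max_{y\in[d,d+1]}\big(V(y)-V(d)\big)+Z-(d-1)^2\,.
\]
The terms on the right are independent. The two maxima have the law of $|V(1)|$, and $\E e^{d|V(1)|}\le2e^{d^2/2}$. Lemma \ref{lemma: sheet} gives $\E e^{dZ}\le Ce^{4d^3/27}$. Therefore
\[
\E e^{dM_{0,d}}\le C\exp\Big(\frac{d^2(d+1)}2+\frac{4d^3}{27}-d(d-1)^2\Big)\le C\exp\Big(-\frac{19}{54}d^3+3d^2\Big)\,.
\]
Inserting this in \eqref{eq: union} gives a bound that does not depend on $s$. Since $19/54>0.35$, it proves \eqref{eq: upper}.
\end{proof}

At the starting point, we let the Brownian profile cancel the parabola.

\begin{proof}[Proof of \eqref{eq: lower}]
By scaling, $D_0(s)$ has the law of the unique maximiser of $\A+g$, where $g$ is independent of $\A$ and distributed as $\A^{(1-s)/s}$. This law is symmetric. The maximiser lies outside $[-r,r]$ as soon as the value at $r+1$ exceeds the maximum over $[-r,r]$. By Corollary \ref{cor: density}, as $s\downarrow0$ the increments of $g$ on $J=[-r,r+1]$ converge in total variation to those of a rate two Brownian motion $B$, which we take independent of $\A$. Hence
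\begin{equation}\label{eq: local event}
2p(r)\ge\PP\Big((\A+B)(r+1)>\max_{[-r,r]}(\A+B)\Big)\,.
\end{equation}
Let $h(y)=(y_+)^2+r(y-r)_+$. The function $h(y)-y^2$ is at most $0$ on $[-r,r]$ and equals $r$ at $r+1$. So the event in \eqref{eq: local event} contains the intersection of the independent events
\[
F_1=\Big\{\max_{y\in J}|\A(y)+y^2|<r/4\Big\}\,,\qquad F_2=\Big\{\max_J|B-h|<r/4\Big\}\,.
\]
By \eqref{eq: TW} and Theorem \ref{thm: airy}(2), the maximum of $|\A(y)+y^2|$ on $[0,1]$ is at least $r/4$ with probability at most $Ce^{-cr^{3/2}}$. Stationarity and a union bound over $2r+1$ unit intervals show that $\PP(F_1)\to1$ as $r\to\infty$.

Next let $F_0=\{\max_J|B|<r/4\}$, whose probability also tends to $1$. The Cameron--Martin formula and the symmetry $B\mapsto-B$ give
\[
\PP(F_2)=e^{-\frac14\int_J(h')^2}\,\E\Big[\mathbf 1_{F_0}\cosh\Big(\frac12\int_Jh'\,dB\Big)\Big]\ge e^{-\frac14\int_J(h')^2}\,\PP(F_0)\,.
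\]
Finally,
\[
\frac14\int_J(h')^2=\int_0^ry^2\,dy+\frac14\int_r^{r+1}(2y+r)^2\,dy\le\frac{r^3}3+Cr^2\,.
\]
Since $1/3<0.34$, this proves \eqref{eq: lower}.
\end{proof}

\section{Appendix}

Here are the two moment bounds used in the proof of \eqref{eq: upper}.

\begin{lemma}\label{lemma: sheet}
Let $Z$ be the maximum of $\widehat\cS$ on a translate of $[0,1]^2$. Then $\E e^{\lambda Z}\le Ce^{4\lambda^3/27}$ for all $\lambda\ge0$.
\end{lemma}

\begin{proof}
By stationarity we may take the square to be $[0,1]^2$. For $x,y\in[0,1]$, a geodesic from $(x,0)$ to $(y,1)$ must meet a geodesic from $(1,0)$ to $(0,1)$. Switching paths at a meeting point gives the usual quadrangle inequality $\cS(x,y)+\cS(1,0)\le\cS(x,0)+\cS(1,y)$. As $(x-y)^2\le1$, it follows that
\[
Z\le\widehat\cS(1,0)+\max_{x\in[0,1]}\big(\cS(x,0)-\cS(1,0)\big)+\max_{y\in[0,1]}\big(\cS(1,y)-\cS(1,0)\big)\,.
\]
The processes $\cS(\cdot,0)$ and $\cS(1,1+\cdot)$ are distributed as $\A$, so both maxima have Gaussian tails by Theorem \ref{thm: airy}(2). Since $\frac43(0.9)^{3/2}>1.1$, we obtain from \eqref{eq: TW} that
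\[
\PP(Z>m)\le\PP(\A(0)>0.9\,m)+Ce^{-cm^2}\le Ce^{-1.1\,m^{3/2}}\,,\qquad m\ge0\,.
\]
Thus $\E\exp(Z_+^{3/2})<\infty$. Young's inequality $\lambda Z\le Z_+^{3/2}+4\lambda^3/27$ finishes the proof.
\end{proof}

\begin{lemma}\label{lemma: arcsine}
Let $U$ be a rate one Brownian motion, let $N\in\N$, and put $R_i=\max_{[-N,N]}U-\max_{[i,i+1]}U$. Then $\sum_{i=-N}^{N-1}\E e^{-R_i}\le C$.
\end{lemma}

\begin{proof}
Let $O$ be the oscillation of $U$ on $[i,i+1]$, and let
\[
W_-=\max_{[-N,i]}U-U(i)\,,\qquad W_+=\max_{[i+1,N]}U-U(i+1)\,.
\]
These three variables are independent. We have $R_i\ge W_\pm-O$ for both signs, so $R_i\ge\frac12W_-+\frac12W_+-O$. By the reflection principle, $W_-$ and $W_+$ have the laws of $|U(N+i)|$ and $|U(N-i-1)|$. Also $\E e^{O}<\infty$, and bounding the Gaussian density by its maximum shows that $\E e^{-|U(k)|/2}\le C(k+1)^{-1/2}$ for integers $k\ge0$. Hence
\[
\sum_{i=-N}^{N-1}\E e^{-R_i}\le\sum_{i=-N}^{N-1}\frac{C}{\sqrt{(N+i+1)(N-i)}}\le\frac{2C}{\sqrt N}\sum_{k=1}^N\frac1{\sqrt k}\le4C\,.\qedhere
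\]
\end{proof}

\begin{thebibliography}{DOV22}

\bibitem[CH14]{CH}
I.~Corwin and A.~Hammond, \emph{Brownian Gibbs property for Airy line ensembles}, Invent. Math. \textbf{195} (2014), 441--508.

\bibitem[Dau24]{Dau}
D.~Dauvergne, \emph{Wiener densities for the Airy line ensemble}, Proc. Lond. Math. Soc. \textbf{129} (2024); arXiv:2302.00097.

\bibitem[DDV24]{DDV}
S.~Das, D.~Dauvergne and B.~Vir\'ag, \emph{Upper tail large deviations of the directed landscape}, preprint, 2024.

\bibitem[DOV22]{DOV}
D.~Dauvergne, J.~Ortmann and B.~Vir\'ag, \emph{The directed landscape}, Acta Math. \textbf{229} (2022), 201--285.

\bibitem[DSV22]{DSV}
D.~Dauvergne, S.~Sarkar and B.~Vir\'ag, \emph{Three-halves variation of geodesics in the directed landscape}, Ann. Probab. \textbf{50} (2022); arXiv:2010.12994.

\bibitem[EJS21]{EJS}
E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen, \emph{Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique}, arXiv:2105.09402.

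\bibitem[KPZ86]{KPZ}
M.~Kardar, G.~Parisi and Y.-C.~Zhang, \emph{Dynamic scaling of growing interfaces}, Phys. Rev. Lett. \textbf{56} (1986), 889--892.

\bibitem[PS02]{PS}
M.~Pr\"ahofer and H.~Spohn, \emph{Scale invariance of the PNG droplet and the Airy process}, J. Stat. Phys. \textbf{108} (2002), 1071--1106.

\bibitem[R\'en58]{Ren}
A.~R\'enyi, \emph{On mixing sequences of sets}, Acta Math. Acad. Sci. Hungar. \textbf{9} (1958), 215--228.

\bibitem[RV21]{RV}
M.~Rahman and B.~Vir\'ag, \emph{Infinite geodesics, competition interfaces and the second class particle in the scaling limit}, arXiv:2112.06849.

\bibitem[SS20]{SS}
T.~Sepp\"al\"ainen and X.~Shen, \emph{Coalescence estimates for the corner growth model with exponential weights}, Electron. J. Probab. \textbf{25} (2020).

\bibitem[TS26]{TS}
P.~Tassopoulos and S.~Sarkar, \emph{The starting point of a directed geodesic is special}, arXiv:2609.39675.

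\bibitem[TW94]{TW}
C.~A.~Tracy and H.~Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. \textbf{159} (1994), 151--174.

\end{thebibliography}

\end{document}
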